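\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\def\arXiv#1{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\title[Restrictions and Poincar\'e recurrence]
{Quantum ergodicity for restrictions\\ by Poincar\'e recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eigenfunctions of a classically ergodic system remain equidistributed,
on average, when restricted to a dynamically asymmetric hypersurface.
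We give an elementary proof of the semiclassical form of this theorem,
due to Dyatlov and Zworski, with piecewise smooth boundaries allowed.
The proof applies Poincar\'e recurrence to the defect measure of the
kernel of a projector. It uses no Fourier integral operators, no
propagator and no Weyl asymptotics.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{s:intro}

Toth and Zelditch discovered that quantum ergodicity survives
restriction to a hypersurface, provided that the flow distinguishes its
two sides. They proved this for Euclidean billiards~\cite{TZ1} and for
closed manifolds~\cite{TZ2}. Dyatlov and Zworski~\cite{DZ} then gave a
much shorter proof, of a semiclassical theorem covering both cases.

This note proves the theorem of~\cite{DZ} by simpler means. We take an
arbitrary set of eigenfunctions and view the kernel of the projector
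onto their span as a single solution of an equation on $M\times M$. Its
defect measure is a finite invariant measure on pairs of trajectories.
Ergodicity identifies the marginals of this measure, and that gives the
main term. Poincar\'e recurrence shows that it does not charge the pairs
which are mirror images at the hypersurface, and that removes the
interference between the two sides.

Quantum ergodicity in the ambient manifold goes back to Shnirelman,
Zelditch and Colin de Verdi\`ere; see~\cite{HMR} for the semiclassical
case and~\cite{GL},\cite{ZZ} for boundaries. Restriction theorems for
the full Cauchy data, where no interference occurs, can be found
in~\cite{Bu},\cite{CTZ},\cite{CT}. None of these theorems is used below.

Let $(M,g)$ be a compact Riemannian manifold of dimension $n$ with a
piecewise smooth, possibly empty, boundary. Thus $M$ lies in a
boundaryless manifold $\widetilde M$ to which $g$ extends, and is
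bounded by finitely many smooth hypersurfaces. We write $M^\circ$ for
the interior and $\partial^\circ M$ for the smooth part of the boundary.
Consider
\[
P=-h^2\Delta_g+V(x),\qquad p(x,\xi)=|\xi|_g^2+V(x),\qquad
V\in C^\infty(M;\RR),
\]
where $P$ acts on half-densities with the Dirichlet condition. Let
$u_j=u_j(h)$ be an orthonormal basis of eigenfunctions, $Pu_j=E_ju_j$.

The flow $\varphi_t$ follows $H_p$ in $T^*M^\circ$ and is reflected when
it meets $\partial^\circ M$ transversally. It is not continued past any
other contact with $\partial M$, or past an accumulation of
reflections. We write $d\rho=dx\,d\xi=d\mu_E\,dE$, where $\mu_E$ is the
Liouville measure on $p^{-1}(E)$, and put $\Vol(E)=\mu_E(p^{-1}(E))$.

Let $N\subset M^\circ$ be a smooth open hypersurface. For all
$E\in[a,b]$ we assume that
\begin{gather}
\label{e:erg}
dp\neq0\text{ on }p^{-1}(E),\text{ and $\varphi_t$ is ergodic with
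respect to $\mu_E$},\\
\label{e:VE}
x\in Y,\ V(x)=E\ \Longrightarrow\ dV(x)|_{T_xY}\neq0,\qquad
\text{for }Y=N\text{ and }Y=\partial^\circ M .
\end{gather}
Implicit in~\eqref{e:erg} is the classical fact that $\varphi_t$ is
defined for all times $\mu_E$-almost everywhere and preserves $\mu_E$;
see~\cite[Lemma~1]{ZZ}. By~\eqref{e:VE}, each $E\in[a,b]$ is a regular
value of $p|_{T^*_NM}$, so $\Sigma_E:=p^{-1}(E)\cap T^*_NM$ is smooth.

Let $\pi:T_N^*M\to T^*N$ be the restriction of covectors, and let
$\gamma:T^*_NM\to T^*_NM$ reverse their normal component. The hypothesis
on $N$ concerns the relation
\begin{equation}
\label{e:return}
\varphi_t(\rho)\in\Sigma_E,\qquad
\varphi_t(\gamma\rho)=\gamma\varphi_t(\rho).
\end{equation}
We assume that for all $E\in[a,b]$
\begin{equation}
\label{e:asym}
\mathcal R_E:=\{\rho\in\Sigma_E:\eqref{e:return}\text{ holds for
arbitrarily large }t\}\ \text{ has measure }0\text{ in }\Sigma_E .
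\end{equation}

Finally, fix $f\in C^\infty(M)$ with $f=0$ and $df\neq0$ on $N$. In
coordinates $x=(x',x_n)$ with $N=\{x_n=0\}$, it defines a restriction of
half-densities and a measure $\nu_E$ on $\Sigma_E$:
\begin{equation}
\label{e:nu}
\big(u\,|dx|^{\frac12}\big)\big|_N:=
\big(|\partial_{x_n}f|^{-\frac12}u\big)(x',0)\,|dx'|^{\frac12},
\qquad d\nu_E\wedge df=\frac{d\mu_E}{\Vol(E)} .
\end{equation}
We use the classes $\Psi^k_h$ and the principal symbol map $\sigma$
of~\cite[Chapter~14]{Zw}. As in~\cite{DZ}, pseudodifferential operators
on $M$ are supported away from $\partial M$.

\begin{theo}
\label{t:main}
Assume \eqref{e:erg}, \eqref{e:VE} and \eqref{e:asym}. Let
$Q\in\Psi^k_h(M)$ and $v_j:=Qu_j|_N$. If $A\in\Psi^0_h(N)$ is compactly
supported in $N$, then
\begin{equation}
\label{e:main}
h^n\sum_{E_j\in[a,b]}\bigg|\langle Av_j,v_j\rangle_{L^2(N)}
-\int_{\Sigma_{E_j}}\pi^*\sigma(A)\,|\sigma(Q)|^2\,d\nu_{E_j}\bigg|
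\longrightarrow0,\qquad h\to0 .
\end{equation}
\end{theo}

\noindent{\bf Remarks.}
(i) In \cite[Theorem~1]{DZ} it is assumed that almost no $\rho$
satisfies~\eqref{e:return} for even one $t\neq0$. This
implies~\eqref{e:asym}, so Theorem~\ref{t:main} contains that result.
Its consequences for density one subsequences and for high energy
eigenfunctions of the Laplacian are derived in~\cite{DZ}.

\smallskip\noindent
(ii) Some hypothesis on $N$ is needed. If $N$ is fixed by an isometric
involution preserving $V$, then the odd eigenfunctions vanish on $N$;
see~\cite{TZ2}.

\medskip

Section~\ref{s:prelim} contains three short estimates.
Section~\ref{s:decor} constructs the measure on pairs and is the only
place where ergodicity and~\eqref{e:asym} enter. The theorem is proved
in Section~\ref{s:qer}. Appendix~\ref{s:app} shows that the measure
remains invariant when there are reflections.

For comparison, the proof in~\cite{DZ} represents
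$u\mapsto(e^{itP/h}u)|_N$ by Fourier integral operators and finds the
limit measure by stationary phase. It then runs two time averaging
arguments, one for ambient quantum ergodicity and one for the
interference terms. These rest on a trace formula, the Weyl law, and a
parametrix for the reflected propagator. All of these steps are absent
here. What we keep from~\cite{TZ2},\cite{DZ} is the splitting according
to the sign of the normal momentum, and the removal of tangential
directions by an averaged $L^2$ bound.

Several other ideas are borrowed. Lemma~\ref{l:count} is the argument of
Berezin and Li--Yau~\cite{LY}. Lemma~\ref{l:slice} is the usual energy
estimate, as in~\cite{KTZ}; it plays the role of the Rellich and flux
identities of~\cite{GL},\cite{Bu},\cite{CTZ},\cite{CT}. Our use of
ergodicity follows the convexity approach to quantum
ergodicity~\cite{Ze}; defect measures were used for billiards
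in~\cite{GL}. Closest to our treatment of the interference terms is the
work of Canzani--Galkowski--Toth~\cite{CGT} and
Canzani--Galkowski~\cite{CG}, who control integrals of quasimodes over
submanifolds by defect measures and recurrence. The step which appears
to be new is to apply that idea to the kernel of a projector and the
diagonal of $N$ in $M\times M$. We prove everything we need from these
sources.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Semiclassical preliminaries}
\label{s:prelim}

In a coordinate patch $U$ we identify $u|dx|^{1/2}$ with $u$ and put
$\Op(c)u:=c(x,hD)(\chi u)$. This is the left quantization, and
$0\leq\chi\leq1$ is a fixed cutoff, equal to $1$ near $\overline U$ and
supported in a slightly larger patch. Besides the basic
calculus~\cite[Chapters~4, 14]{Zw}, we use two standard facts on
manifolds without boundary; see~\cite[Chapter~5]{Zw}
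and~\cite[\S\S E.2--E.3]{DZbook}.

\smallskip\noindent
\emph{Elliptic estimate.} Let $L$ be a semiclassical differential
operator with principal symbol $\ell$, and suppose that $Lw=0$ and
$\|w\|_{L^2}\leq C$. If $c\in\Cc$ vanishes near $\{\ell=0\}$, then
$\Op(c)w=\OO(h^\infty)$ in $C^\infty$. Likewise $Bu_j=\OO(h^\infty)$ in
$C^\infty$, uniformly for $E_j\in[a,b]$, if $B\in\Psi_h^k$ is compactly
supported in $M^\circ$ and vanishes microlocally near $p^{-1}([a,b])$.

\smallskip\noindent
\emph{Defect measures.} If $h\to0$ along a sequence and $w(h)$ is
bounded in $L^2$, then there is a finite positive measure $m$ on the
cotangent bundle such that, along a subsequence,
$\langle Bw,w\rangle\to\int\sigma(B)\,dm$ for all compactly supported
and compactly microlocalized $B$ with $\sigma(B)$ independent of $h$.

\smallskip
In the first two lemmas we extend $u_j$ by zero to $\widetilde M$, so
the patches may cross $\partial M$.

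\begin{lem}
\label{l:bessel}
For every $x$ such that $c(x,\cdot)\in L^2(\RR^n)$,
\[
(2\pi h)^n\sum_j|\Op(c)u_j(x)|^2\leq\int|c(x,\xi)|^2\,d\xi .
\]
\end{lem}

\begin{proof}
By Plancherel's formula, the functional $u\mapsto\Op(c)u(x)$ on $L^2$
has norm at most $(2\pi h)^{-n/2}\|c(x,\cdot)\|_{L^2}$. Apply Bessel's
inequality.
\end{proof}

\begin{lem}
\label{l:count}
The number $J$ of eigenvalues in $[a,b]$ is $\OO(h^{-n})$. For all
measurable $\Omega\subset M$ and $0<h\leq1$,
\[
h^n\sum_{E_j\in[a,b]}\|u_j\|^2_{L^2(\Omega)}\leq
C\vol(\Omega)^{\frac2{n+2}} .
\]
\end{lem}

\begin{proof}
Since $u_j\in H^1_0$ and $E_j\leq b$, the extended functions satisfy
$\|h\nabla(\chi u_j)\|_{L^2}\leq C$. Hence
$\chi u_j=\Op(1_{|\xi|\leq R})u_j+\OO_{L^2}(R^{-1})$ for all $R>0$.
Applying Lemma~\ref{l:bessel} in finitely many patches gives
\[
h^n\sum_{E_j\in[a,b]}\|u_j\|^2_{L^2(\Omega)}\leq
CR^n\vol(\Omega)+CR^{-2}h^nJ .
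\]
For $\Omega=M$ the left side is $h^nJ$, so a large fixed $R$ gives
$h^nJ\leq C$. Then take $R=\vol(\Omega)^{-1/(n+2)}$.
\end{proof}

The third lemma says that waves crossing a family of hypersurfaces in
the same direction have slowly varying inner products on them.

\begin{lem}
\label{l:slice}
Let $L$ be a semiclassical differential operator on an open subset of
$\RR_s\times\RR^d_z$ with real principal symbol
$\ell=\tau^2-r(s,z,\zeta)$. Let $c_1,c_2\in\Cc$ be both supported in
$\{\tau>0\}$ or both supported in $\{\tau<0\}$. If $Lw=0$,
$\|w\|_{L^2}\leq C$ and $w_l:=\Op(c_l)w$, then
\[
\phi_h(s):=\langle w_1(s),w_2(s)\rangle_{L^2(\RR^d)}
\quad\text{satisfies}\quad|\phi_h(s)-\phi_h(s')|\leq C'|s-s'|^{\frac12}.
\]
The constant is independent of $h$, and is uniform if $L$ is replaced by
$L-E$, $E\in[a,b]$.
\end{lem}

\begin{proof}
Choose real functions $\kappa\in\Cc(\RR)$ and
$\lambda(s,z,\zeta)\in\Cc$ such that $\kappa(\tau^2)=\tau$ and
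$\lambda=\kappa(r)$ on the supports of $c_1,c_2$. By Taylor's formula,
\[
(\tau-\lambda)c_l=(\kappa(\tau^2)-\kappa(r))c_l=e_l\,\ell,\qquad
e_l\in\Cc .
\]
Let $\lambda^{\mathrm w}$ be the Weyl quantization of $\lambda$, which
for each $s$ is self-adjoint on $L^2(\RR^d)$. Then
$(hD_s-\lambda^{\mathrm w})w_l=\Op(e_l)Lw+\OO_{L^2}(h)=\OO_{L^2}(h)$.
Thus $\partial_sw_l=\frac ih\lambda^{\mathrm w}w_l+f_l$ with $f_l$
bounded in $L^2(\RR^{1+d})$, and
\[
\partial_s\langle w_l(s),w_{l'}(s)\rangle
=\langle f_l(s),w_{l'}(s)\rangle+\langle w_l(s),f_{l'}(s)\rangle .
\]
As $w_l$ is compactly supported, the case $l=l'$ gives
$\sup_s\|w_l(s)\|^2\leq2\|f_l\|\,\|w_l\|=\OO(1)$. The case $l\neq l'$
then bounds $\phi_h'$ in $L^2(\RR)$, which proves the estimate. For
$L-E$ all the symbols above can be taken to depend smoothly on $E$.
\end{proof}

We will combine this lemma with the following observation, proved by
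testing against an approximate identity:
\begin{equation}
\label{e:equi}
\begin{gathered}
\text{if the $\phi_h$ are equicontinuous and converge as distributions
near $0$}\\
\text{to a continuous function $\phi$, then $\phi_h(0)\to\phi(0)$.}
\end{gathered}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decorrelation for pairs of trajectories}
\label{s:decor}

Take any sequence $h\to0$ and any sets
$\Lambda=\Lambda(h)\subset\{j:E_j\in[a,b]\}$. Define
\[
K(x,y):=(2\pi h)^{\frac n2}\sum_{j\in\Lambda}u_j(x)\overline{u_j(y)},
\qquad\PP:=P_x-P_y .
\]
Since $P$ is real, $\PP K=0$. For an operator $B$ acting in $x$,
orthonormality gives
\begin{equation}
\label{e:partial}
\langle B_xK,K\rangle=(2\pi h)^n\sum_{j\in\Lambda}\langle Bu_j,u_j\rangle .
\end{equation}
In particular, by Lemma~\ref{l:count},
\begin{equation}
\label{e:tight}
\|K\|^2_{L^2(\Omega\times M)}=\|K\|^2_{L^2(M\times\Omega)}\leq
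C\vol(\Omega)^{\frac2{n+2}} .
\end{equation}

On $M\times M$ we write symbols as $q(\rho,\rho')$, with $\rho=(x,\xi)$
and $\rho'=(y,\eta)$, and we let $\eta$ stand for $-hD_y$. With this
convention
\begin{equation}
\label{e:tensor}
\Op(c_1\otimes\bar c_2)K=(2\pi h)^{\frac n2}\sum_{j\in\Lambda}
\Op(c_1)u_j\otimes\overline{\Op(c_2)u_j},
\end{equation}
and $\frac ih[\PP,\Op(q)]$ has principal symbol $Hq$, where
$H=H_p\oplus H_p$ generates
\[
\Phi_t(\rho,\rho'):=(\varphi_t(\rho),\varphi_t(\rho')).
\]
By~\eqref{e:tight}, $K$ is bounded in $L^2$. We pass to a subsequence
along which it has a defect measure $m$ on
$T^*M^\circ\times T^*M^\circ$. All limits in $h$ are now taken along
this subsequence. Since $K(y,x)=\overline{K(x,y)}$, the two marginals of
$m$ are the same measure, which we call $m_1$.

\begin{lem}
\label{l:marginal}
We have $m_1\leq1_{[a,b]}(p)\,d\rho$. If $B\in\Psi_h^k$ is compactly
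supported in $M^\circ$, with $\sigma(B)$ independent of $h$, and if
$F\in C([a,b])$, then
\begin{align}
\label{e:B}
(2\pi h)^n\sum_{j\in\Lambda}\langle Bu_j,u_j\rangle
&\longrightarrow\int\sigma(B)\,dm_1,\\
\label{e:F}
(2\pi h)^n\sum_{j\in\Lambda}F(E_j)&\longrightarrow\int F(p)\,dm_1 .
\end{align}
\end{lem}

\begin{proof}
By the elliptic estimate for $u_j$, over compact subsets of
$M^\circ\times M^\circ$ the function $K$ is microlocalized in
$p^{-1}([a,b])\times p^{-1}([a,b])$. So this set carries $m$, and for
$\theta\in\Cc(M^\circ;[0,1])$,
\[
\langle B_x\theta(y)K,K\rangle\longrightarrow
\int\sigma(B)(\rho)\,\theta(y)\,dm .
\]
Let the sets $\{\theta=1\}$ exhaust $M^\circ$. Then \eqref{e:partial}
and \eqref{e:tight} give~\eqref{e:B}.

Taking $B=\Op(c)^*\Op(c)$ and integrating Lemma~\ref{l:bessel} in $x$,
we get $\int|c|^2dm_1\leq\int|c|^2d\rho$, which proves the bound on
$m_1$. For a polynomial $F$, apply~\eqref{e:B} to $B=\theta F(P)$ and
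remove $\theta$ by Lemma~\ref{l:count}; this gives~\eqref{e:F}. Uniform
approximation extends it to continuous~$F$.
\end{proof}

\begin{lem}
\label{l:inv}
The flow $\Phi_t$ is defined $m$-almost everywhere and preserves $m$.
\end{lem}

\begin{proof}
The first claim follows from the bound on the marginals. If
$\partial M=\emptyset$, the second follows from
$0=\langle\frac ih[\PP,\Op(q)]K,K\rangle\to\int Hq\,dm$. The same
identity is carried across the boundary in Appendix~\ref{s:app}.
\end{proof}

It follows that the density of $m_1$ is invariant under $\varphi_t$. By
Fubini's theorem, its restriction to almost every energy surface is
invariant for almost every $t$, and hence for every $t$, since such $t$
form a group. Ergodicity now gives
\begin{equation}
\label{e:G}
m_1=G(p)\,d\rho\qquad\text{for some measurable }G,\quad
0\leq G\leq1_{[a,b]} .
\end{equation}

The other dynamical hypothesis is a statement about the set of mirror
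pairs,
\[
\Gamma:=\{(\rho,\gamma\rho):\rho\in T_N^*M\},
\]
because \eqref{e:return} says exactly that
$\Phi_t(\rho,\gamma\rho)\in\Gamma$.

\begin{lem}
\label{l:decor}
If $\Gamma_0\subset\Gamma$ is compact and $\delta>0$ is small, then the
set $Z:=\bigcup_{|s|\leq\delta}\Phi_s(\Gamma_0)$ satisfies $m(Z)=0$.
\end{lem}

\begin{proof}
Take $\delta$ so small that no reflections occur in the definition of
$Z$. By the Poincar\'e recurrence theorem, $m$-almost every point
$\Phi_s(\rho,\gamma\rho)$ of $Z$ returns to $Z$ at arbitrarily large
times. Almost every point also has $p(\rho)\in[a,b]$. For such a point,
$\rho$ lies in the Borel set
$\mathcal R:=\bigcup_{E\in[a,b]}\mathcal R_E$, which is null in
$T^*_NM$ by~\eqref{e:asym} and Fubini's theorem. The map
$(s,\rho)\mapsto\varphi_s(\rho)$ is smooth between manifolds of
dimension $2n$. So the first components of these points lie in a set of
$d\rho$-measure zero, and $m_1\leq d\rho$ gives $m(Z)=0$.
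\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum ergodicity for restrictions}
\label{s:qer}

We keep $\Lambda$, $m$ and $G$ from Section~\ref{s:decor}. Let
$U\Subset M^\circ$ be a patch of normal coordinates for $N$. In it
$N=\{x_n=0\}$, the function $p-\xi_n^2$ is independent of $\xi_n$, and
$\gamma$ changes the sign of~$\xi_n$.

\begin{prop}
\label{p:local}
For $c_1,c_2\in\Cc(T^*U)$,
\[
\begin{aligned}
\omega_h(c_1,c_2):=(2\pi h)^n\sum_{j\in\Lambda}\int_{x_n=0}
&\Op(c_1)u_j\,\overline{\Op(c_2)u_j}\,dx'\\
&\longrightarrow\int_{x_n=0}c_1\bar c_2\,G(p)\,dx'd\xi .
\end{aligned}
\]
\end{prop}

\begin{proof}
Lemma~\ref{l:bessel} and the Cauchy--Schwarz inequality give
\begin{equation}
\label{e:omega}
|\omega_h(c_1,c_2)|\leq\|c_1\|_{L^2(\{x_n=0\})}\|c_2\|_{L^2(\{x_n=0\})},
\end{equation}
and the proposed limit obeys the same bound. By density we may assume
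that $c_1,c_2$ vanish near $\{\xi_n=0\}$. By linearity we may then
assume that $\xi_n$ has a fixed sign on each of their supports.

\smallskip\noindent
\emph{Equal signs.} Define $\phi_h(s)$ in the same way as
$\omega_h(c_1,c_2)$, but with integration over $\{x_n=s\}$. These
functions are equicontinuous by Lemma~\ref{l:slice}, applied to $P-E_j$,
and Lemma~\ref{l:count}. Apply \eqref{e:B} and \eqref{e:G} to
$B=\Op(c_2)^*\theta(x_n)\Op(c_1)$, $\theta\in\Cc(\RR)$. This shows that
$\phi_h$ converges as a distribution to
\[
\phi(s)=\int_{x_n=s}c_1\bar c_2\,G(p)\,dx'd\xi
=\int_{x_n=s}\frac{c_1\bar c_2}{2|\xi_n|}\,G(E)\,dx'd\xi'dE .
\]
In the last integral $E=p$ replaces $\xi_n$ as a coordinate, which shows
that $\phi$ is continuous. Now \eqref{e:equi} gives
$\phi_h(0)\to\phi(0)$, as claimed.

\smallskip\noindent
\emph{Opposite signs.} Here $c_1\bar c_2=0$, and we must show that
$\omega_h(c_1,c_2)\to0$. By~\eqref{e:tensor},
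\[
\omega_h(c_1,c_2)=I_h(c_1\otimes\bar c_2),\qquad
I_h(q):=(2\pi h)^{\frac n2}\int(\Op(q)K)(x',0,x',0)\,dx' .
\]
We first localize to $\Gamma$. If $q\in\Cc$ vanishes near
$\{p(\rho)=p(\rho')\}$, then $I_h(q)=\OO(h^\infty)$ by the elliptic
estimate for $\PP$. The same holds if $q$ vanishes near
$\{x=y,\ x_n=0,\ \xi'=\eta'\}$. Indeed, when $\Op(q)$ is written out,
the integral in $x'$ is
\[
\int e^{\frac ihx'\cdot(\xi'-\eta')}q(x',0,\xi;x',0,\eta)\,dx',
\]
and its phase is then nonstationary. Because the signs are opposite, the
intersection of these two sets with $\supp(c_1\otimes\bar c_2)$ is a
compact set $\Gamma_0\subset\Gamma$. Let $\vartheta\in\Cc$ be any
function with $0\leq\vartheta\leq1$ and $\vartheta=1$ near $\Gamma_0$. A
partition of unity gives
\[
\omega_h(c_1,c_2)=I_h(q)+\OO(h^\infty),\qquad
q:=\vartheta\cdot(c_1\otimes\bar c_2).
\]

Put $w=\Op(q)K$. Fix $\psi\in\Cc(\RR^n)$ equal to $1$ on a large ball,
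depending only on $\supp c_2$, so that $w=\psi(hD_y)w+\OO(h^\infty)$
uniformly. The Cauchy--Schwarz inequality gives
\[
(2\pi h)^{\frac n2}|w(x,y)|\leq\|\psi\|_{L^2}\|w(x,\cdot)\|_{L^2}
+\OO(h^\infty).
\]
Setting $x=y=(x',0)$ and integrating, we obtain
\begin{equation}
\label{e:cross}
|\omega_h(c_1,c_2)|\leq C\phi_h(0)^{\frac12}+\OO(h^\infty),\qquad
\phi_h(s):=\int_{x_n=s}|w|^2\,dx'dy,
\end{equation}
where $C$ does not depend on $\vartheta$.

We find the limit of $\phi_h(0)$ as in the first case. The functions
$\phi_h$ are equicontinuous by Lemma~\ref{l:slice}, with $L=\PP$,
$s=x_n$, $z=(x',y)$ and both symbols equal to $q$. Also
$\int\theta\phi_h\,ds\to\int\theta(x_n)|q|^2dm$ for
$\theta\in\Cc(\RR)$. Since $Hx_n=2\xi_n\neq0$ on $\Gamma_0$, this set
lies in a flow box
\[
\{\Phi_t(\alpha):\alpha\in S,\ |t|<\delta\}\simeq S\times(-\delta,\delta),
\]
where $S$ is a neighbourhood of $\Gamma_0$ in $\{x_n=0\}$ and $|\xi_n|$
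is bounded below in the box. We take $\vartheta$ supported in the box.
There Lemma~\ref{l:inv} gives $dm=dm_0(\alpha)\,dt$ for a finite measure
$m_0$ on $S$, and Lemma~\ref{l:decor} gives $m_0(\Gamma_0)=0$. For small
$s$, let $\alpha_s$ be the point with $x_n=s$ on the orbit segment
through $\alpha$. Changing variables from $t$ to $s$, we see that the
distributional limit of $\phi_h$ near $0$ is the continuous function
\[
\phi(s)=\int_S\frac{|q|^2}{2|\xi_n|}(\alpha_s)\,dm_0(\alpha).
\]
By \eqref{e:equi} and \eqref{e:cross},
\[
\limsup_{h\to0}|\omega_h(c_1,c_2)|^2\leq C^2\phi(0)\leq
C'm_0(S\cap\supp\vartheta),
\]
with $C'$ independent of $\vartheta$. As $\supp\vartheta$ shrinks to
$\Gamma_0$, the right side tends to $C'm_0(\Gamma_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
On compact subsets of $N$ the $v_j$ are bounded by a fixed power of
$h^{-1}$. By pseudolocality and a partition of unity, we may therefore
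assume that the kernel of $A$ is supported in $Y\times Y$, where
$Y\subset N\cap U$ is compact and $U$ is as above. Replacing $A$ by
$|\partial_{x_n}f|^{-1/2}A|\partial_{x_n}f|^{-1/2}$, we may also assume
that $f=x_n$. Then \eqref{e:nu} says that
\begin{equation}
\label{e:coarea}
dx'd\xi=\Vol(E)\,d\nu_E\,dE\qquad\text{on }\{x_n=0\}.
\end{equation}

Put $F(E):=\int_{\Sigma_E}\pi^*\sigma(A)|\sigma(Q)|^2d\nu_E$. This
function is continuous on $[a,b]$. Indeed, $F\cdot\Vol$ is continuous
because $p|_{T_N^*M}$ has no critical values there, and $\Vol$ is
continuous because $dp\neq0$ and the part of $p^{-1}(E)$ over
$\partial M$ is $\mu_E$-null. Moreover $\Vol>0$ on the compact set
$[a,b]\cap p(T^*_YM)$, outside which $F=0$.

Any finite family of complex numbers satisfies
$\sum|z_j|\leq4\max_\Lambda|\sum_{j\in\Lambda}z_j|$. So
if~\eqref{e:main} fails, there are $\varepsilon>0$, a sequence $h\to0$
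and sets $\Lambda(h)$ such that
\begin{equation}
\label{e:contra}
(2\pi h)^n\bigg|\sum_{j\in\Lambda}
\big(\langle Av_j,v_j\rangle-F(E_j)\big)\bigg|\geq\varepsilon .
\end{equation}
We apply Section~\ref{s:decor} to these sets. Take $\psi\in\Cc(T^*U)$
equal to $1$ near $p^{-1}([a,b])\cap T_Y^*M$. The elliptic estimate and
the composition formula give
\[
(2\pi h)^n\sum_{j\in\Lambda}\langle Av_j,v_j\rangle
=\omega_h(c_1,c_2)+\OO(h^\infty),
\]
where $c_1=\psi\,\sigma(A)(x',\xi')\,\sigma(Q)+\OO(h)$ and
$c_2=\psi\,\sigma(Q)+\OO(h)$ are supported in $\supp\psi$. The $\OO(h)$
terms are negligible by~\eqref{e:omega}. If $\sigma(A)$ and $\sigma(Q)$
depend on $h$, we pass to a subsequence along which they converge
locally in $C^\infty$. By \eqref{e:omega} and Lemma~\ref{l:count}, we
may replace them by their limits in $c_1$, $c_2$ and $F$.

Proposition~\ref{p:local}, \eqref{e:coarea} and \eqref{e:G} now give
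\[
\begin{aligned}
(2\pi h)^n\sum_{j\in\Lambda}\langle Av_j,v_j\rangle\longrightarrow{}
&\int_{x_n=0}\pi^*\sigma(A)\,|\sigma(Q)|^2\,G(p)\,dx'd\xi\\
={}&\int_a^bF(E)G(E)\Vol(E)\,dE=\int F(p)\,dm_1 .
\end{aligned}
\]
By~\eqref{e:F}, this is also the limit of
$(2\pi h)^n\sum_{j\in\Lambda}F(E_j)$, which
contradicts~\eqref{e:contra}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Invariance for manifolds with boundary}
\label{s:app}

We prove Lemma~\ref{l:inv} when $\partial M\neq\emptyset$. The tools are
the classical odd reflection (see for instance~\cite{An}) and the
standard commutator bound for Lipschitz coefficients
(compare~\cite[Lemma~8.1]{GW}).

Call a function $q$ on $T^*M\times T^*M$ \emph{admissible} if it is
smooth up to the boundary, has compact support lying over
$(M^\circ\cup\partial^\circ M)^2$, and does not change when either of
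its arguments lies over $\partial^\circ M$ and is replaced by its
reflection.

\begin{lem}
\label{l:adm}
If $q$ is admissible, then $\int Hq\,dm=0$.
\end{lem}

\begin{proof}
By a partition of unity in $(x,y)$, we may assume that $q$ is supported
over a product of two patches. Each is either an interior patch or a
patch of boundary normal coordinates. In the latter $M=\{x_n\geq0\}$
and, on half-densities,
\[
P=(hD_{x_n})^2+\sum_{k,l<n}hD_{x_k}\,g^{kl}(x)\,hD_{x_l}+V(x)+h^2W(x)
\]
with smooth real coefficients. Extend the coefficients evenly in $x_n$,
and extend $u_j$ oddly. Since $u_j$ is smooth up to $\{x_n=0\}$ and
vanishes there, its extension is in $H^2_{\mathrm{loc}}$ and still
solves $Pu_j=E_ju_j$.

Do this in $x$, in $y$, or in both, as needed, and call the reflecting
hyperplanes \emph{walls}. We still have $\PP K=0$. The operator $\PP$ is
real and symmetric, and its coefficients are Lipschitz, and smooth off
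the walls. Extend $q$ and $m$ by the symmetry
$(x_n,\xi_n)\mapsto(-x_n,-\xi_n)$ and its analogue in $y$. These
symmetries preserve $H$, so it suffices to prove the lemma for the
extended objects. The measure $m$ lives off the walls, where it is the
defect measure of $K$.

By admissibility the extended $q$ is Lipschitz. Its mollifications have
uniformly bounded gradients, which converge pointwise off the walls. By
dominated convergence we may thus assume that $q\in\Cc$.

Write $z=(x,y)\in\RR^{2n}$. The kernel of $\Op(q)$ is
\[
X(z,z')=h^{-2n}k\Big(z,\frac{z-z'}h\Big)\chi(z'),
\]
where $k$ is a Schwartz function. The operator
$T:=\frac ih[\PP,\Op(q)]$ has kernel $\frac ih(\PP_z-\PP_{z'})X$. Now
$\PP=\sum_{|\beta|\in\{0,2\}}a_\beta(z)(hD)^\beta$ with Lipschitz
$a_\beta$, up to $h$ times a first order semiclassical operator with
bounded coefficients. A derivative $hD$ gains a factor $h$ unless it
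falls on the second argument of $k$. Since $|\beta|$ is even, the terms
of $(\PP_z-\PP_{z'})X$ with no such factor add up to
\[
h^{-2n}\sum_\beta\big(a_\beta(z)-a_\beta(z')\big)\,
(D_2^\beta k)\Big(z,\frac{z-z'}h\Big)\chi(z'),
\]
where $D_2$ acts on the second argument. As
$|a_\beta(z)-a_\beta(z')|\leq C|z-z'|$, the kernel of $T$ is
$\OO\big(h^{-2n}(1+|z-z'|/h)^{-2n-1}\big)$. By Schur's test, $T$ is
bounded on $L^2$ uniformly in $h$.

Let $\theta=\theta_1(x)\theta_2(y)$ be a smooth cutoff with
$0\leq\theta_l\leq1$ which vanishes near the walls. Then
$\theta T\theta$ involves the coefficients of $\PP$ only where they are
smooth, so it is pseudodifferential with principal symbol $\theta^2Hq$.
Since $\langle TK,K\rangle=0$,
\[
\bigg|\int\theta^2Hq\,dm\bigg|
=\lim_{h\to0}\big|\langle T\theta K,\theta K\rangle-\langle TK,K\rangle\big|
\leq C\limsup_{h\to0}\|(1-\theta)K\|_{L^2},
\]
where the norm is taken over the product of the extended patches and $C$
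is independent of $\theta$. Let $\{\theta=1\}$ exhaust the complement of
the walls. The right side tends to $0$ by~\eqref{e:tight}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:inv}]
Fix $t_0>0$. Let $\mathcal U$ be the set of $\rho\in T^*M^\circ$ whose
trajectory is defined on $[0,t_0]$ and ends in $T^*M^\circ$. Such a
trajectory has finitely many reflections, all transversal. By the
implicit function theorem their times and positions depend smoothly on
$\rho$, and $\mathcal U$ is open. Both $\mathcal U$ and
$\varphi_{t_0}(\mathcal U)$ contain almost all of $p^{-1}([a,b])$. So by
Lemma~\ref{l:marginal}, both $\mathcal U\times\mathcal U$ and its image
under $\Phi_{t_0}$ carry $m$.

Take $q\in\Cc(\mathcal U\times\mathcal U)$. For $0\leq t\leq t_0$, put
$q_t=q\circ\Phi_{-t}$ on $\Phi_t(\mathcal U\times\mathcal U)$ and
$q_t=0$ elsewhere. At a moment of reflection, the incoming and outgoing
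covectors are given the same value. By transversality $q_t$ is smooth up
to the boundary, jointly with $t$, and it is admissible. Since
$\partial_tq_t=-Hq_t$ in the interior, Lemma~\ref{l:adm} gives
\[
\frac d{dt}\int q_t\,dm=-\int Hq_t\,dm=0 .
\]
Hence $\int q\circ\Phi_{-t_0}\,dm=\int q\,dm$ for all such $q$, and $m$
is invariant.
\end{proof}

\end{document}
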